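# Making Quantum Collision Models Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collision model replaces the environment of an open quantum system by a stream of ancillae, one per time step. For a bosonic bath with cut-off $\omega_c$, chain mapping prescribes a step $\Delta t\le\pi/\omega_c$, but convergence still requires the step to vanish and the ancilla dimension to diverge. Here we show that neither limit is needed, and we determine the threshold step for $d$-level ancillae. It is $\Delta t_*=(\ln d)/C$, where $C$ is the water-filling capacity of the bath at a given mean-square coupling. Below $\Delta t_*$, a single collision model with a memory of $O(\ln^4(\omega_cT/\varepsilon))$ qubits reproduces the dynamics of every system, under every drive, to trace distance $\varepsilon$ up to time $T$. Above $\Delta t_*$, the worst-case error of every collision model with sublinear memory tends to one exponentially in $T$. For the controlled Spin Boson Model, we determine the least ancilla dimension at the Nyquist step up to a universal factor, at every coupling strength.

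## I. Introduction

In a quantum collision model (CM), an open system exchanges information with a sequence of ancillae that are discarded after use [1,2]. Keeping some degrees of freedom from one step to the next gives access to non-Markovian dynamics [2,3]. Any implementation has two basic parameters, the time step $\Delta t$ and the ancilla dimension $d$. Certifying a CM requires knowing which pairs $(\Delta t,d)$ can represent a given microscopic bath.

Lacroix, Cilluffo, Huelga and Plenio [4] derived CMs from chain mapping and obtained the prescription $\Delta t\le\pi/\omega_c$, which removes a sampling error. Their model retains an error $O(\Delta t^3)$ per step, and its ancillae are oscillators that must be truncated. Polyakov [5] had earlier argued, with numerical support, that band-limited noise is carried by a stream of modes whose rate is proportional to the bandwidth.

Rigorous truncation bounds are available for chains [6,7] and for low-rank expansions of the bath correlation function [8]. In these bounds, the number of bath qubits per unit time grows with the duration or the accuracy. Other results bound the size of an effective reservoir [9] or the number of damped modes [10], without counting the ancillae that implement the damping. For Lindblad dynamics, ancillae have been saved by exploiting the sparsity of their excitations [11]. To our knowledge, the optimal rate of ancilla consumption for a bosonic bath has not been determined.

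In this work we determine that rate. A CM converges at **fixed step and fixed ancilla dimension** when $(\ln d)/\Delta t$ exceeds the capacity $C$ of the bath. No CM of any design does so when $(\ln d)/\Delta t<C$. The threshold step can be much longer or much shorter than $\pi/\omega_c$. The construction applies Schumacher compression [12] to the modes that have finished interacting. It rests on an emission bound that holds for arbitrary driving and coupling strength.

Section II introduces the models and the capacity. Section III proves the threshold theorem for structured baths, and Sec. IV treats flat ones. Section V applies the result to the error budget of CMs and to the Spin Boson Model (SBM). Section VI discusses its scope.

## II. Overview of the two frameworks

We set $\hbar=1$ and work in the interaction picture of the bath, which starts in its vacuum:

$$
H(t)=H_S(t)+L(t)\otimes B^\dagger(t)+L^\dagger(t)\otimes B(t),\qquad B(t)=\int d\omega\,\sqrt{J(\omega)}\,e^{-i\omega t}a_\omega. \tag{1}
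$$

The Hamiltonian of Ref. [4] is the case of a constant Hermitian $L$. Rotating-wave couplings are also included. We write

$$
\Gamma(\omega)=2\pi J(\omega),\qquad G(t)=\int d\omega\,J(\omega)e^{-i\omega t},\qquad \Sigma=\{\omega:J(\omega)>0\}.
$$

Convolution with $G$ on $L^2(\mathbb R)$ is the Fourier multiplier $\Gamma(\omega)$. We denote it by $\hat\Gamma$.

The spectral density (SD) $J\ge0$ is *admissible* if $|\Sigma|>0$, if $J$ vanishes outside an interval of length $\omega_c$, and if there are a constant $K$ and a finite set $Z$ containing the ends of that interval such that

$$
\big|\partial_\omega^n\sqrt{J(\omega)}\big|\le K^{n+1}(n!)^2\operatorname{dist}(\omega,Z)^{-n}\qquad(n\ge0,\ \omega\notin Z). \tag{2}
$$

Jumps, gaps and power-law edges are allowed. By Cauchy's estimates, examples include $\omega^s$ on $[0,\omega_c]$ for every $s\ge0$, and piecewise linear interpolations of measured data. Negative frequencies are also allowed. For Hermitian $L$, a thermal Ohmic bath with a hard cut-off is therefore equivalent to an admissible vacuum bath [13].

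### A. Collision models

A *protocol* consists of a finite-dimensional system, a pure initial state, and piecewise continuous $H_S(t)$ and $L(t)$. The system includes any reference or control registers, so mixed states, intermediate measurements and feedback are covered by dilation. A protocol is *elementary of power $P$*, with averaging time $\tau$, if

$$
\int_{l\tau}^{(l+1)\tau}\|L(t)\|^2dt\le P\tau\qquad(l=0,1,\dots). \tag{3}
$$

The class $\mathcal P(P,\tau)$ consists of all finite direct sums of elementary protocols, started in any superposition. For constant $L$, one can take $P=\|L\|^2$ and any $\tau$. No bound is placed on $\|H_S\|$ or on the system dimension.

A CM consists of a finite memory and a stream of $d$-level ancillae, all initially in a pure product state.

- During each step, the system and memory evolve under Eq. (1), with $B(t)$ replaced by a memory operator $\tilde B(t)$.
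- At time $n\Delta t$, a unitary $V_n$ acts on the memory and the $n$th ancilla. That ancilla is then discarded.

Neither $\tilde B(t)$ nor $V_n$ depends on the protocol. This is a composite CM in the sense of Ref. [3]. It includes the nonlocal CMs of Ref. [4] once their range and local dimension are truncated: the memory holds the ancillae currently coupled, and $V_n$ shifts them. Mixed ancillae are counted together with their purifications.

The *error* at time $t$ is $\frac12\|\rho(t)-\tilde\rho(t)\|_1$, where $\rho$ and $\tilde\rho$ are the exact and simulated system states.

### B. Capacity of the bath

Let $f(y)=-\ln(1-e^{-1/y})$, with $f(0)=0$. Note that $f(y)\le\ln(1+y)$. Define

$$
C(J,P)=\min_{\mu>0}\left\{\mu P+\int\frac{d\omega}{2\pi}\,f\!\left(\frac{\Gamma(\omega)}{\mu}\right)\right\}. \tag{4}
$$

The expression in braces is strictly convex in $\mu$ and diverges at both ends. Put $n_\mu=(e^{\mu/\Gamma}-1)^{-1}$ and $S=n_\mu/\Gamma$ on $\Sigma$, and set both to zero elsewhere. Then $S\le1/\mu$, and at the minimizer

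$$
\int\frac{d\omega}{2\pi}S(\omega)=P,\qquad C=\int\frac{d\omega}{2\pi}\,g(n_\mu(\omega)), \tag{5}
$$

where $g(n)=(n+1)\ln(n+1)-n\ln n$. This is the known water-filling formula for the classical capacity of a broadband bosonic channel [14].

## III. Threshold in the non-Markovian case

**Theorem 1.** *Let $J$ be admissible, $P>0$ and $d\ge2$, and set*

$$
\Delta t_*=\frac{\ln d}{C(J,P)}.
$$

*(i) Let $\Delta t<\Delta t_*$ and $\tau>0$. For every $T\ge1/\omega_c$ and $0<\varepsilon\le\frac12$, there is a CM with step $\Delta t$, $d$-level ancillae and $O(\ln^4(\omega_cT/\varepsilon))$ memory qubits whose error is at most $\varepsilon$ for all $t\le T$ and all protocols in $\mathcal P(P,\tau)$. The implied constant depends only on $J,P,\tau,d,\Delta t$.*

*(ii) Let $\Delta t>\Delta t_*$. There are $\tau,c>0$ such that, for every sufficiently large $T$, some protocol in $\mathcal P(P,\tau)$ has the following property. Every CM with step $\Delta t$, $d$-level ancillae and at most $cT$ memory qubits has error at least $1-e^{-cT}$ at time $T$.*

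Part (i) needs two lemmas. The first represents the bath exactly by modes that are localized in time. Singularities of $J$ produce long correlation tails, so the modes must have a range of time scales. We use a standard tight-frame construction with windows that shrink towards the singularities [15,16].

**Lemma 2.** *There are constants $K_0,c_0>0$ and bandwidths $\ell_j\le\omega_c$, at most $K_0$ of them in each interval $(e^{-n-1}\omega_c,e^{-n}\omega_c]$, with the following property. For $a=(j,k)$, $k\in\mathbb Z$, and $t_a=2\pi k/\ell_j$, there are continuous functions $\gamma_a$ such that*

$$
\sum_a\gamma_a(t)\gamma_a^*(s)=G(t-s),\qquad |\gamma_a(t)|\le K_0\sqrt{\ell_j}\,e^{-c_0\sqrt{\ell_j|t-t_a|}}. \tag{6}
$$

*Replacing $B(t)$ by $\sum_a\gamma_a(t)b_a$, with independent vacuum modes $b_a$, leaves the reduced dynamics of every protocol unchanged.*

*Proof.* Appendix A gives a decomposition $J=\sum_jv_j^2$ off $Z$. Each $v_j$ is supported in an interval $I_j$ of length $\ell_j$ and obeys $|v_j^{(n)}|\le K_1^{n+1}(n!)^2\ell_j^{-n}$. Define

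$$
\gamma_a(t)=\ell_j^{-1/2}\int d\omega\,v_j(\omega)e^{-i\omega(t-t_a)}.
$$

For fixed $j$, the functions $\ell_j^{-1/2}e^{i\omega t_a}$ form an orthonormal basis of $L^2(I_j)$. Parseval's identity, summed over $j$, gives the first relation. Integrating by parts $n$ times gives

$$
|\gamma_a(t)|\le\sqrt{\ell_j}\,K_1^{n+1}(n!)^2(\ell_j|t-t_a|)^{-n}.
$$

The choice $n=\lfloor e^{-1}\sqrt{\ell_j|t-t_a|/K_1}\rfloor$ gives the second relation.

By the first relation, the map $\sqrt J e^{i\omega t}\mapsto(\gamma_a^*(t))_a$ preserves inner products. It extends to a unitary between the closed spans of the coupled modes. Its second quantization preserves the vacuum and intertwines the two Hamiltonians. ∎

*Remark.* A single window of length $2\pi/\Delta t\ge\omega_c$ gives an exact representation with one oscillator per step for every $\Delta t\le2\pi/\omega_c$. This is the sampling theorem for complex signals (compare Ref. [5]). Its couplings generally decay only algebraically.

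The second lemma bounds what a driven system can emit into a group of modes. For $\theta,\mu>0$, let

$$
f_\theta(\lambda)=-\ln\!\left[1-(1+\theta/\lambda)^{-\mu/\theta}\right],\qquad f_\theta(0)=0.
$$

**Lemma 3.** *Let $\Psi_t$ evolve under Eq. (1) with finitely many vacuum modes and bounded, piecewise continuous couplings. Suppose that a subset of the modes, labelled by $i$, has couplings that vanish outside an interval $W$ and satisfy $\int\gamma_i^*\gamma_{i'}\,dt=\lambda_i\delta_{ii'}$ with $\lambda_i>0$. Let $n_i=b_i^\dagger b_i$. If $\int_W\|L\|^2dt\le E$, then for all $t$ and $\theta>0$,*

$$
\Big\langle\Psi_t\Big|\prod_i(1+\theta/\lambda_i)^{n_i}\Big|\Psi_t\Big\rangle\le e^{\theta E}. \tag{7}
$$

*Consequently, for $\mu,y>0$ there is a projector $Q$ on these modes, depending on the protocol only through $E$, such that*

$$
\|(1-Q)\Psi_t\|^2\le e^{-y},\qquad \ln\operatorname{tr}Q\le\mu E+\frac{\mu y}{\theta}+\sum_if_\theta(\lambda_i). \tag{8}
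$$

*Proof.* In the interaction picture of $H_S$, the $k$th Dyson term contains at most $k$ quanta and has norm at most $A^k/\sqrt{k!}$ for some finite $A$. Polynomials in the ladder operators can therefore be applied term by term.

We have $[b_i,H(s)]=\gamma_i^*(s)L(s)$ and $b_i\Psi_0=0$. Moving annihilators to the right gives the time-dependent form of the pull-through formula [17],

$$
b_{i_1}\cdots b_{i_k}\Psi_t=(-i)^k\int_{(W\cap[0,t])^k}d^ks\;\gamma_{i_1}^*(s_1)\cdots\gamma_{i_k}^*(s_k)\,\Phi(s_1,\dots,s_k).
$$

Here $\Phi$ is symmetric. If $U$ is the propagator and $s_1\le\dots\le s_k$, then

$$
\Phi=U(t,s_k)L(s_k)\cdots U(s_2,s_1)L(s_1)U(s_1,0)\Psi_0.
$$

Unitarity gives $\|\Phi\|\le\prod_q\|L(s_q)\|$. Products of the functions $\gamma_i/\sqrt{\lambda_i}$ are orthonormal in $L^2(W^k)$, so Bessel's inequality yields

$$
\sum_{i_1,\dots,i_k}\frac{\|b_{i_1}\cdots b_{i_k}\Psi_t\|^2}{\lambda_{i_1}\cdots\lambda_{i_k}}\le E^k.
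$$

Multiply by $\theta^k/k!$ and sum over $k$. Since $(1+u)^{b^\dagger b}=\sum_ku^kb^{\dagger k}b^k/k!$, this gives Eq. (7).

Now let $X=\sum_in_i\ln(1+\theta/\lambda_i)$, and let $Q$ project onto $X\le\theta E+y$. Markov's inequality gives the first bound in Eq. (8). The second follows from $\operatorname{tr}Q\le\operatorname{tr}e^{(\mu/\theta)(\theta E+y-X)}$. ∎

Exponential bounds on the boson number are known for undriven, weakly coupled systems [18]. Equation (7) needs neither assumption, and its mode-dependent weights are what produce the optimal rate.

We also use a Szegő limit, proved in Appendix B. If $\Gamma_W$ is the compression of $\hat\Gamma$ to $L^2(W)$, and $\varphi$ is $C^2$ with $\varphi(0)=0$, then

$$
\operatorname{tr}\varphi(\Gamma_W)=|W|\int\frac{d\omega}{2\pi}\varphi(\Gamma(\omega))+o(|W|)\qquad(|W|\to\infty). \tag{9}
$$

### A. Proof of Theorem 1(i)

Set $\omega_c=1$ and $R=(\ln d)/\Delta t>C$. Let $\mu$ be the minimizer in Eq. (4). As $\theta$ decreases from $\mu$ to zero, $f_\theta(\lambda)$ decreases from $\ln(1+\lambda/\mu)$ to $f(\lambda/\mu)$. By dominated convergence, we can fix $\theta\le\mu/2$ such that

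$$
R':=\mu P+\int\frac{d\omega}{2\pi}f_\theta(\Gamma)<R.
$$

For this $\theta$, the function $f_\theta$ is increasing and $C^2$ on $[0,\infty)$.

It suffices to achieve error $1/T$ up to time $T=e^\Lambda$, using $O(\Lambda^4)$ qubits, for all large $\Lambda$. We first consider an elementary protocol, with $L$ set to zero outside $[0,T]$. Equation (3) gives $\int_W\|L\|^2\le P(|W|+2\tau)$ for every interval $W$. In particular, $\int\|L\|=O(T)$. Let $\Psi_t$ be the exact state in the representation of Lemma 2.

*Step 1: finite lifetimes.* Delete the bands with $\ell_j<T^{-12}$, which leaves $O(\Lambda)$ bands. Restrict each remaining $\gamma_a$ to its *lifetime*

$$
|t-t_a|\le\kappa\Lambda^2/\ell_j,\qquad\kappa=(12/c_0)^2.
$$

Call the resulting couplings $\tilde\gamma_a$ and the resulting state $\Psi'_t$. Only finitely many lifetimes meet $[0,T]$. Equation (6) and the geometric distribution of the $\ell_j$ give, uniformly in $t\in\mathbb R$,

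$$
\sum_a|\gamma_a(t)-\tilde\gamma_a(t)|^2=O(T^{-12}),\qquad\sum_a|\tilde\gamma_a(t)|=O(1). \tag{10}
$$

Any finite family of couplings can be made orthogonal by a unitary change of modes that diagonalizes its Gram matrix. Modes with zero eigenvalue are uncoupled and stay in the vacuum. Apply this to all couplings restricted to $[0,T]$. Then $\lambda_i\le TG(0)$, and we may take $E=P(T+2\tau)$. With $\theta$ replaced by $1/E$, Eq. (7) gives

$$
\Big\langle\big(1+[ETG(0)]^{-1}\big)^N\Big\rangle\le e,\qquad\text{hence}\qquad\|(N+1)\Psi'_t\|=O(T^2), \tag{11}
$$

where $N$ is the total number of quanta.

A ladder operator with coefficient vector $u$ maps $\psi$ to a vector of norm at most $\|u\|\,\|(N+1)^{1/2}\psi\|$. Duhamel's formula and Eqs. (10) and (11) therefore give

$$
\|\Psi_t-\Psi'_t\|=O(T\cdot T^{-6}\cdot T^2)=O(T^{-3}).
$$

*Step 2: finite registers.* Replace each $b_a$ by its compression $b_a^{(m)}$ to the lowest $m=\lceil T^{12}\rceil$ levels. Call the resulting state $\Psi''_t$. Both $b_a-b_a^{(m)}$ and its adjoint map $\psi$ to a vector of norm at most $m^{-1/2}\|(N+1)\psi\|$. The same Duhamel estimate gives $\|\Psi'_t-\Psi''_t\|=O(T^{-3})$.

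*Step 3: code spaces.* Let $\eta>0$ be a small constant, chosen below. Let $\Theta$ be the least multiple of $\Delta t$ exceeding $2\kappa\Lambda^3/\eta^2$. *Block $r$* consists of the modes whose lifetime ends in the period $((r-1)\Theta,r\Theta]$. The number of modes alive at some time during one period is at most

$$
\sum_j\left(\frac{\ell_j\Theta}{2\pi}+\frac{\kappa\Lambda^2}{\pi}+1\right)=O(\Lambda^3). \tag{12}
$$

Call a mode *fast* if $\ell_j\ge\eta/\Lambda$, and *slow* otherwise. A block contains at most $\sum_{j\ \mathrm{slow}}(\ell_j\Theta/2\pi+1)=O(\eta\Theta/\Lambda+\Lambda)$ slow modes. Their truncated space has log-dimension $O(\eta\Theta+\Lambda^2)$, with a constant independent of $\eta$.

A fast lifetime has length at most $\eta\Theta$. The fast couplings of block $r$ are therefore supported in an interval $W$ of length $(1+\eta)\Theta$. Their nonzero Gram eigenvalues $\lambda_i$ are those of the operator $\sum|\tilde\gamma_a\rangle\langle\tilde\gamma_a|$ on $L^2(W)$, where the sum runs over these modes.

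By Eq. (10), replacing each $\tilde\gamma_a$ by $\gamma_a|_W$ changes this operator by $O(T^{-6}\sqrt\Theta)$ in norm. By Eq. (6), the operator so obtained is at most $\Gamma_W$. There are $O(\Lambda^3)$ eigenvalues, so Weyl's inequalities give

$$
\sum_if_\theta(\lambda_i)\le\operatorname{tr}f_\theta(\Gamma_W)+o(1).
$$

Apply Lemma 3 to $\Psi'_t$ with $E=P(|W|+2\tau)$ and $y=12\Lambda$, and project the uncoupled combinations onto their vacuum. Using Eq. (9), we obtain a projector $Q_r$ on the fast modes of the block with

$$
\|(1-Q_r)\Psi'_t\|\le T^{-6},\qquad\ln\operatorname{tr}Q_r\le(1+\eta)\Theta\,(R'+o(1)).
$$

Project the range of $Q_r$ onto the retained Fock levels, and tensor the result with the whole truncated space of the block's slow modes. Call this space $\mathcal K_r$. For small enough $\eta$ and all large $\Lambda$,

$$
\ln\dim\mathcal K_r\le\Theta\,[R'+O(\eta)+o(1)]\le R\Theta=\frac{\Theta}{\Delta t}\ln d. \tag{13}
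$$

Let $\mathsf P_r$ project onto $\mathcal K_r$, and let $\Pi$ project onto the retained levels of all modes. The vector $\Pi Q_r\Psi'_t$ lies in the range of $\mathsf P_r$, and $\Pi\Psi''_t=\Psi''_t$. Hence

$$
\|(1-\mathsf P_r)\Psi''_t\|\le\|\Pi(\Psi''_t-Q_r\Psi'_t)\|=O(T^{-3}). \tag{14}
$$

*Step 4: the collisions.* The memory contains enough $m$-level registers for all modes alive during one period, and a buffer of $\Theta/\Delta t$ cells of dimension $d$. By Eq. (12), this takes $O(\Lambda^4)$ qubits. We set $\tilde B(t)=\sum_a\tilde\gamma_a(t)b_a^{(m)}$, acting on the registers.

Each $V_n$ swaps the next buffer cell with the fresh ancilla. The buffer is thus blank after the swap at time $r\Theta$. By Eq. (13), there is an isometry $\mathcal J_r$ from $\mathcal K_r$ into the buffer. At time $r\Theta$, the collision ends with a unitary on block $r$ and the buffer that satisfies

$$
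\phi\otimes|\mathrm{blank}\rangle\longmapsto|\mathrm{vacuum}\rangle\otimes\mathcal J_r\phi\qquad(\phi\in\mathcal K_r).
$$

The registers of block $r$ are then available for new modes.

To bound the error, insert $\mathsf P_r$ just before each encoding. The reused registers are then exactly in the vacuum. A block never interacts again after its encoding. So, after $r$ encodings, the projected state equals $\mathsf P_r\cdots\mathsf P_1\Psi''_t$ up to a fixed isometry on the environment.

The projectors commute. By Eq. (14), each insertion therefore removes a vector of norm $O(T^{-3})$. There are at most $T$ insertions. The projected state is thus within $O(T^{-2})$ of the actual CM state and, up to the isometry, within $O(T^{-2})$ of $\Psi''_t$. With Steps 1 and 2, the error is $O(T^{-2})$, which is below $1/T$ for large $\Lambda$.

Finally, the construction does not depend on the protocol, and every error estimate bounds a vector that is linear in the initial state. Different summands of a direct sum remain orthogonal. The same bounds therefore hold on all of $\mathcal P(P,\tau)$. ∎

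### B. Proof of Theorem 1(ii)

The proof compares a dimension with the spectrum of a mixture of coherent states. Dimension counting also underlies the strong converse for the pure-loss channel [19].

Let a register carry finitely many waveforms $x(t)$. Take

$$
H_S=0,\qquad L(t)=\sum_xx(t)|x\rangle\langle x|,\qquad\psi_0=\sum_x\sqrt{w_x}\,|x\rangle.
$$

In sector $x$, the bath ends, up to a phase, in the coherent state with amplitude

$$
\alpha_x(\omega)=-i\sqrt{J(\omega)}\int_0^Tx(t)e^{i\omega t}dt.
$$

The one-particle inner products are $\int\alpha_x^*\alpha_{x'}\,d\omega=\langle x,\hat\Gamma x'\rangle$. Since the joint state is pure, $\rho(T)$ has the same nonzero spectrum as $\sigma=\sum_xw_x|\alpha_x\rangle\langle\alpha_x|$.

The state produced by a CM has rank at most $D=\lfloor2^{cT}d^{\lceil T/\Delta t\rceil}\rfloor$. Let $\sigma_{[D]}$ be the sum of the $D$ largest eigenvalues of $\sigma$. Testing with the support projector of $\tilde\rho(T)$, and using Hölder's inequality, gives

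$$
\tfrac12\|\rho(T)-\tilde\rho(T)\|_1\ge1-\sigma_{[D]},\qquad\sigma_{[D]}\le D^{1-1/p}(\operatorname{tr}\sigma^p)^{1/p}\quad(p>1). \tag{15}
$$

We may also use a continuous distribution on a compact set of waveforms obeying Eq. (3). The corresponding $\sigma$ is a trace-norm limit of finite mixtures, and $\sigma_{[D]}$ is continuous in that norm.

*Choice of ensemble.* A thermal mode of occupation $\nu$ has $\operatorname{tr}\sigma^p=e^{-\varphi_p(\nu)}$, where

$$
\varphi_p(\nu)=\ln[(1+\nu)^p-\nu^p].
$$

For $1<p\le2$, we have $0\le\varphi_p'\le2$. The Rényi entropy $\varphi_p/(p-1)$ increases to $g$ as $p\downarrow1$. Since now $R=(\ln d)/\Delta t<C$, Eq. (5) and monotone convergence let us fix $p\in(1,2]$ and $\eta\in(0,1)$ such that

$$
C':=\frac1{p-1}\int\frac{d\omega}{2\pi}\,\varphi_p\big((1-\eta)n_\mu\big)>R.
$$

For $b=(l,k)$ with $0\le l<\lfloor T/\tau\rfloor$ and $\omega_b=2\pi k/\tau\in\Sigma$, define the orthonormal functions

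$$
e_b(t)=\tau^{-1/2}e^{-i\omega_bt}\,\mathbf 1_{[l\tau,(l+1)\tau)}(t).
$$

There are $O(T)$ of them. Let $x=\sum_b\xi_be_b$, where the $\xi_b$ are independent circular complex Gaussians of variance $S_b=(1-\eta)S(\omega_b)$. Below, $o_\tau(1)$ denotes a quantity that tends to zero as $\tau\to\infty$, uniformly in $T$.

The function $S$ is bounded and continuous off $Z$, hence Riemann integrable. The energy $\sum_k|\xi_{(l,k)}|^2$ in one window has mean $\tau[(1-\eta)P+o_\tau(1)]$ and variance $O(\tau)$. For large $\tau$, Chebyshev's inequality shows that it is at most $P\tau$ with probability at least $\frac12$.

Condition on this event in every window, so that Eq. (3) holds. The windows are independent. The conditioned mixture $\sigma$ and the unconditioned mixture $\sigma_G$ therefore satisfy

$$
\sigma\le2^{T/\tau}\sigma_G. \tag{16}
$$

*Spectrum of the Gaussian mixture.* The state $\sigma_G$ is a product of thermal states. Its occupations $\nu_i$ are the eigenvalues of the matrix $\mathcal N_{ab}=\sqrt{S_aS_b}\,\langle e_a,\hat\Gamma e_b\rangle$. By Bessel's inequality,

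$$
\big\|\mathcal N-\operatorname{diag}\big(S_b\Gamma(\omega_b)\big)\big\|_{\rm HS}^2\le\frac1{\mu^2}\sum_b\int d\omega\,|\Gamma(\omega)-\Gamma(\omega_b)|^2F_\tau(\omega-\omega_b),
$$

where $F_\tau(u)=2\sin^2(u\tau/2)/(\pi\tau u^2)$ is the Fejér kernel.

These integrals are uniformly bounded. As $\tau\to\infty$, they tend to zero uniformly for $\omega_b$ outside any fixed neighbourhood of $Z$. A neighbourhood of width $\zeta$ contains only $O((\zeta+1/\tau)T)$ indices. The right-hand side is therefore $o_\tau(1)T$.

The Hoffman–Wielandt and Cauchy–Schwarz inequalities now show that the ordered $\nu_i$ differ from the ordered numbers $S_b\Gamma(\omega_b)=(1-\eta)n_\mu(\omega_b)$ by a total of $o_\tau(1)T$. Since $\varphi_p$ is Lipschitz, a Riemann sum gives

$$
-\ln\operatorname{tr}\sigma_G^p=\sum_i\varphi_p(\nu_i)=T\,[(p-1)C'+o_\tau(1)]+O(\tau).
$$

Combining this with Eqs. (15) and (16), we obtain

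$$
\frac{\ln\sigma_{[D]}}{T}\le\Big(1-\frac1p\Big)(R+c\ln2-C')+o_\tau(1)+O(\tau/T).
$$

Fix $\tau$ large and $c$ small enough that the right-hand side is below $-2c$ for all large $T$. A sufficiently close finite mixture then has $\sigma_{[D]}\le e^{-cT}$, and Eq. (15) completes the proof. ∎

*Remark.* Only the rank of $\tilde\rho(T)$ was used. Part (ii) therefore holds for arbitrary unitaries on the system, memory and ancillae, even if they are designed for the protocol and even if old ancillae are recalled.

## IV. Threshold in the Markovian case

For a flat SD, the capacity can be evaluated explicitly.

**Corollary 4.** *If $J=\gamma/2\pi$ on an interval of length $\omega_c$ and vanishes elsewhere, then*

$$
\Delta t_*=\frac{2\pi}{\omega_c}\,\frac{\ln d}{g(2\pi\gamma P/\omega_c)}\;\sim\;\frac{\ln d}{\gamma P\,\ln\!\big(e\omega_c/(2\pi\gamma P)\big)}\qquad(\omega_c\to\infty).
$$

*Proof.* The occupation $n_\mu$ is constant on the band, and Eq. (5) fixes it at $2\pi\gamma P/\omega_c$. For small $n$, we have $g(n)=n\ln(e/n)+O(n^2)$. ∎

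In the Markovian limit, the step thus needs to shrink only as $1/\ln\omega_c$, compared with $1/\omega_c$ under the sampling prescription. Most time bins of a broad bath are empty, and an optimal CM spends very little on them.

## V. Applications

### A. Error budget of collision models

The model of Theorem 1(i) has no sampling error and involves no expansion in $\Delta t$. Its errors come from truncating the couplings, truncating the Fock spaces and compressing the blocks. The memory size controls all three. For a sufficiently large number $M$ of memory qubits, at fixed $d$ and $\Delta t<\Delta t_*$,

$$
\varepsilon\le\omega_cT\,e^{-c'M^{1/4}}
$$

for some $c'>0$.

Counting the memory and all ancillae together also gives the size of a finite environment that can replace the bath. For every $R>C$, dimension $\exp[RT+O(\ln^4(\omega_cT/\varepsilon))]$ suffices. For $R<C$ and large enough $\tau$, dimension $e^{RT}$ does not.

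The Nyquist interval reappears at strong coupling. Taking $\mu=\omega_c/P$ in Eq. (4) gives an upper bound on $C$. The Gibbs inequality $g(n)\le n\mu/\Gamma+f(\Gamma/\mu)$, with $n=2\pi P\Gamma/|\Sigma|$, and $g(n)\ge\ln(1+n)$ give a lower bound:

$$
\int\frac{d\omega}{2\pi}\ln\Big(1+\frac{2\pi P\Gamma}{|\Sigma|}\Big)\le C\le\omega_c+\int\frac{d\omega}{2\pi}\ln\Big(1+\frac{P\Gamma}{\omega_c}\Big).
$$

Hence $C/\ln P\to|\Sigma|/2\pi$ as $P\to\infty$. If $d$ grows in proportion to $P$, then $\Delta t_*\to2\pi/|\Sigma|$. This limit is $2\pi/\omega_c$ for a full band, and it is longer when the SD has gaps.

### B. Spin Boson Model

The converse in Theorem 1 uses a modulated, complex coupling. We now fix $L=\sigma_x$, acting on one qubit. The Hamiltonian $H_S(t)$ may act on this qubit and on any control register. For an admissible $J$ supported in $[0,\omega_c]$, define

$$
R_+=\int_0^{\omega_c}\frac{d\omega}{2\pi}\ln\Big[e\Big(1+\frac{4\pi^2J}{\omega_c}\Big)\Big],\qquad R_-=\int_0^{\omega_c}\frac{d\omega}{2\pi}\ln\Big[\frac1\pi\Big(1+\frac{16J}{\omega_c}\Big)\Big].
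$$

**Theorem 5.** *For the controlled SBM, the conclusion of Theorem 1(i) holds if $(\ln d)/\Delta t>R_+$. The conclusion of Theorem 1(ii) holds, with an SBM protocol, if $(\ln d)/\Delta t<R_-$. Moreover,*

$$
R_+-R_-\le\frac{\omega_c}{2\pi}\ln\frac{e\pi^3}{4}.
$$

At $\Delta t=2\pi/\omega_c$, the two bounds on $d$ differ by at most a factor $e\pi^3/4\approx21$, whatever the SD and the coupling strength. The lower bound adapts methods for amplitude-limited classical channels [20].

*Proof.* Taking $P=1$ and $\mu=\omega_c/2\pi$ in Eq. (4) gives $C\le R_+$. The bound on the gap follows from $(1+4\pi^2u)/(1+16u)\le\pi^2/4$ for $u\ge0$.

For the converse, start the qubit in an eigenstate of $\sigma_x$. Short $\sigma_z$ pulses controlled by the register make its eigenvalue follow any chosen $\pm1$ step function, with an error that vanishes with the pulse length. Rapid switching approximates any step function $x(t)\in[-1,1]$ weakly. The coherent amplitudes then converge in norm, by dominated convergence. Equation (15) therefore applies to ensembles of such waveforms, up to an arbitrarily small error.

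Take $x$ constant on each of $n=\lfloor\omega_cT/\pi\rfloor$ cells of length $\pi/\omega_c$, and zero afterwards. Choose the cell values independently with a common law. If $z\in\mathbb R^n$ is the difference of two independent samples, then

$$
\operatorname{tr}\sigma^2=\mathbb E\,e^{-\|\alpha_z\|^2}=\mathbb E\,e^{-z^{\mathsf T}\mathsf Hz}. \tag{17}
$$

Evaluating the Fourier transform of a step function gives

$$
\mathsf H_{kk'}=\int_{-\pi}^{\pi}\frac{du}{2\pi}\,h(u)e^{i(k-k')u},\qquad h(u)=\frac{\pi^2}{\omega_c}J\Big(\frac{\omega_c|u|}{\pi}\Big)\frac{\sin^2(u/2)}{(u/2)^2}.
$$

For cell values uniform on $[-1,1]$, each $z_k$ has density $\frac12(1-|z_k|/2)_+\le\frac12e^{-z_k^2/4}$. Gaussian integration yields

$$
\operatorname{tr}\sigma^2\le\pi^{n/2}\det(1+4\mathsf H)^{-1/2}.
$$

Jensen's inequality, applied in an eigenbasis of $\mathsf H$, gives $\ln\det(1+4\mathsf H)\ge n\int\frac{du}{2\pi}\ln(1+4h)$. Since $h(u)\ge4J(\omega_c|u|/\pi)/\omega_c$, we obtain $\operatorname{tr}\sigma^2\le e^{-R_-T+O(1)}$. Equation (15) with $p=2$ finishes the proof. ∎

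At weak coupling $R_-$ is negative, and binary cell values give a better bound. Completing squares gives $z^{\mathsf T}\mathsf Hz=\sum_kq_k(z_k+a_k)^2$, where $a_k$ depends only on $z_{k+1},\dots,z_n$. The pivots $q_k$ are ratios of consecutive Toeplitz determinants. They obey the Szegő–Kolmogorov bound [21]

$$
q_k\ge\bar h:=\exp\int_{-\pi}^{\pi}\frac{du}{2\pi}\ln h(u).
$$

The characteristic function of $z_k$ is nonnegative, so $\mathbb E\,e^{-q_k(z_k+a)^2}$ is largest at $a=0$. For equiprobable values $\pm1$, averaging Eq. (17) over $z_1,z_2,\dots$ in turn gives $\operatorname{tr}\sigma^2\le[(1+e^{-4\bar h})/2]^n$. The converse thus also holds below

$$
R_-'=\frac{\omega_c}{\pi}\ln\frac{2}{1+e^{-4\bar h}}.
$$

For the Ohmic SD $J=2\alpha\omega$ on $[0,\omega_c]$, the integrals give

$$
\bar h=2e\alpha,\qquad R_+=\frac{\omega_c}{2\pi}\Big(1+\frac1{8\pi^2\alpha}\Big)\ln(1+8\pi^2\alpha).
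$$

At the value $\alpha=0.1$ studied in Ref. [4], these formulas give $R_+\approx0.392\,\omega_c$ and $R'_-\approx0.186\,\omega_c$. Single-qubit ancillae therefore suffice for $\Delta t\le1.76/\omega_c$ and fail for $\Delta t\ge3.72/\omega_c$. At $\Delta t=\pi/\omega_c$, two fresh qubits per collision, together with the polylogarithmic memory, suffice for any accuracy and duration.

## VI. Discussion

We have shown that the threshold step of a collision model is set by the rate at which a system can write information into its bath. The sampling condition of Ref. [4] applies to one choice of ancillae, namely time bins of the field. When all encodings are allowed, the condition becomes $\Delta t<(\ln d)/C$. Under this condition the model is numerically exact, with the memory size as its only convergence parameter.

The converse is a worst-case statement and uses a large control register. A particular small, undriven system may need fewer ancillae. The threshold is exact for the mean-square constraint, while for a fixed $\sigma_x$ coupling we have only bracketed it. The case $\Delta t=\Delta t_*$ is left open. We have not optimized the exponent or the constant in the memory bound, and we make no claim about the gate cost of the encoding unitaries.

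A fermionic version is a natural next question. Its converse would need a different ensemble, since classical waveforms do not displace fermionic modes.

## Appendix A: Frequency windows

For $0<u<1$, let $\vartheta(u)=e^{-1/u}/(e^{-1/u}+e^{-1/(1-u)})$, and set $\vartheta(0)=0$. Define $\chi(u)=\cos(\pi\vartheta(|u|)/2)$ for $|u|<1$, and $\chi(u)=0$ otherwise. This function is of Gevrey class 2, meaning that $|\chi^{(n)}|\le A^{n+1}(n!)^2$ for some $A$. Since $\vartheta(u)+\vartheta(1-u)=1$, we have $\sum_{j\in\mathbb Z}\chi(u-j)^2=1$.

Between consecutive points $z_-<z_+$ of $Z$, set

$$
u(\omega)=\ln\frac{\omega-z_-}{z_+-\omega},\qquad v_j(\omega)=\sqrt{J(\omega)}\,\chi(u(\omega)-j),\qquad I_j=u^{-1}([j-1,j+1]).
$$

The length $\ell_j$ of $I_j$ and its distance from $Z$ are both comparable to $(z_+-z_-)e^{-|j|}$. The function $u-j$ is analytic and uniformly bounded on complex discs of radius proportional to $\ell_j$ around the points of $I_j$.

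Gevrey bounds are preserved under products and under composition with analytic maps [22]. After rescaling $I_j$ to unit length, Eq. (2) therefore gives $|v_j^{(n)}|\le K_1^{n+1}(n!)^2\ell_j^{-n}$, uniformly in $j$. Collecting the finitely many intervals $(z_-,z_+)$ gives the family used in Lemma 2.

## Appendix B: The Szegő limit

We follow the argument of Laptev and Safarov [23], which does not require $G$ to be integrable. The operator $\Gamma_W$ is positive and has trace $|W|G(0)$. Let $\phi_i$ be an orthonormal eigenbasis, with eigenvalues $\lambda_i$.

The spectral measure of $\hat\Gamma$ in the vector $\phi_i$ has mean $\lambda_i$ and variance $\|\mathbf 1_{W^c}\hat\Gamma\phi_i\|^2$. Taylor's theorem gives

$$
|\langle\phi_i,\varphi(\hat\Gamma)\phi_i\rangle-\varphi(\lambda_i)|\le\tfrac12\sup_{[0,\|\Gamma\|_\infty]}|\varphi''|\;\|\mathbf 1_{W^c}\hat\Gamma\phi_i\|^2.
$$

The terms $\langle\phi_i,\varphi(\hat\Gamma)\phi_i\rangle$ sum to $|W|\int\frac{d\omega}{2\pi}\varphi(\Gamma)$. The variances sum to

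$$
\|\mathbf 1_{W^c}\hat\Gamma\mathbf 1_W\|_{\rm HS}^2=\int dt\,|G(t)|^2\min(|t|,|W|).
$$

Since $G\in L^2(\mathbb R)$, dominated convergence shows that this is $o(|W|)$. This proves Eq. (9).
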